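\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\Omega^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\leg}[1]{\bigl(\tfrac{#1}{p}\bigr)}

\begin{document}

\title[Superspecial Curves of Genus Four]{Superspecial Curves of Genus Four,\\
Hypergeometric Polynomials, and Singular Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Superspecial curve, Cartier operator, hypergeometric polynomial, class invariant}
\subjclass[2020]{14G17 (11G15, 11G20, 14H45, 33C05)}

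\begin{abstract}
We prove the conjecture of Taniguchi, Ohashi, and Takagi on the number of
superspecial hyperelliptic curves of genus four with automorphism group $Q_8$.
The proof factors the entries of the Cartier--Manin matrix into hypergeometric
polynomials. We also construct three curves of genus four from relations between
singular moduli. Together with two known Shimura curves, these results give a
superspecial curve of genus four in characteristic $p$ for a set of primes $p$ of
density $71/72$.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

A smooth projective curve over $\K=\overline{\F}_p$ is {\it superspecial} if its
Jacobian is a product of supersingular elliptic curves. Equivalently, the Cartier
operator vanishes on its regular differentials, see \cite{Ny}. The characteristics in
which such curves exist are known in genus at most three \cite{De, IKO, Oo}.
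In 1987 Ekedahl \cite{Ek} asked whether a superspecial curve of genus four exists
for every $p\ge5$. There is none for $p=7$, see \cite{KH}. Computer searches have
found one for $7<p<20000$ in \cite{KHH} and for $7<p<10^6$ in \cite{Oh}.
Reductions of curves with complex multiplication give examples for
$p\equiv5\pmod 6$, for $p\equiv 9\pmod{10}$, and for $p\equiv 9,15\pmod{16}$, see
\cite{KHH, OK}. The question for general $p$ is open.

We begin with the family
\begin{equation}
\label{Ht}
H_t:\quad y^2=x(1-x^4)(1-2tx^2+x^4),\qquad t\neq\pm1 .
\end{equation}
It consists of the hyperelliptic curves of genus four on which the quaternion
group $Q_8$ acts. Taniguchi, Ohashi, and Takagi \cite{TOT} conjectured that for
$p\ge7$ the number of isomorphism classes of superspecial hyperelliptic curves of
genus four with automorphism group $Q_8$ is
\[
\lfloor p/48\rfloor\quad\text{if }\ p\equiv1,7\pmod 8,
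\qquad\qquad
0\quad\text{if }\ p\equiv3,5\pmod 8 .
\]
They checked this for $p<10000$. Our first main result is a proof of the
conjecture. In fact, we find the rank of the Cartier operator of every curve $H_t$,
see Theorems \ref{thm rank} and \ref{thm count}.

Our second main result concerns Ekedahl's question. We show that a superspecial
curve of genus four exists for every prime $p>7$ such that
\begin{equation}
\label{good}
p\not\equiv 13,\ 157,\ 397,\ 493,\ 517,\ 733\pmod{840},
\end{equation}
see Theorem \ref{thm exist}. These primes have density $31/32$, and the curves are
explicit. Besides the family \eqref{Ht}, the proof uses three curves whose Jacobians
split into elliptic curves with complex multiplication. They come from relations
between the class invariants in the pairs $(g_4,g_{10})$, $(g_6,g_{30})$, and
$(g_{18},g_{42})$. Two Shimura curves found by Bouchet, Hanselman, Pieper, and
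Schiavone \cite{BHPS} raise the density to $71/72$, see Corollary \ref{cor dens}.
We do not settle Ekedahl's question for the remaining primes.

The entries of a Cartier--Manin matrix satisfy modulo $p$ the differential equations
of the periods. This principle is due to Igusa \cite{Ig} and Manin \cite{Ma}; for
hypergeometric integrals with many branch points see \cite{SV, SlV}. Igusa used it to
count supersingular elliptic curves, and our count is of the same kind. Over the
complex numbers the family \eqref{Ht} is known to be a Shimura curve \cite{FGP}.
This accounts for the factorization in Theorem \ref{thm fact}, but the proof does not
use it.

Section \ref{sec eq} derives the differential equation, Section \ref{sec sol}
solves it, and Section \ref{sec count} counts the superspecial curves $H_t$.
Section \ref{sec glue} builds a curve of genus four from four elliptic curves.
The three examples are in Section \ref{sec CM}, and the existence theorems are in
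Section \ref{sec exist}.

\section{Differential equation}
\label{sec eq}

Throughout the paper $p\ge7$. We write $\Om(X)$ for the space of regular
differentials on a curve $X$, and use the same notation for its function field.

\subsection{Cartier--Manin matrix}

Put $e=(p-1)/2$ and define $d_m\in\F_p[t]$, $m\in\Z$, by
\[
F=(1-X^2)(1-2tX+X^2),\qquad F^{e}=\sum_m d_m(t)\,X^m .
\]
Let $k,l\in\{0,\dots,p-1\}$ be given by $4k+3\equiv4l+5\equiv0\pmod p$.
Consider the column vectors
\[
w^+=(d_k,\,d_{k-1})^T,\qquad w^-=(d_l,\,d_{l+1})^T .
\]

\begin{lem}
\label{lem CM}
The rank of the Cartier operator of $H_t$ is twice the rank of the $2\times2$ matrix
$(w^+(t),\,w^-(t))$.
\end{lem}

\begin{proof}
The rank of the Cartier operator is the rank of the $4\times 4$ matrix whose $(i,j)$
entry is the coefficient of $x^{ip-j}$ in $x^eF(x^2)^e$, see \cite{AH}. This entry is
$d_m$ with
\[
m=\bigl((2i-1)p-(2j-1)\bigr)/4,
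\]
and it is zero if $m$ is not an integer. Hence the matrix splits into two
$2\times2$ blocks, one in the columns $j=2,4$ and the other in the columns $j=1,3$.
Since $X^4F(1/X)=-F(X)$, we have $d_{4e-m}=(-1)^ed_m$. So the entries $(i,j)$ and
$(5-i,5-j)$ differ by the factor $(-1)^e$, and the two blocks have equal ranks.
The same symmetry shows that the rows of the first block are $(d_k,d_{k-1})$ and
$(-1)^e(d_l,d_{l+1})$.
\end{proof}

This block form also appears in \cite{TOT}.

\subsection{Equation for $w^\pm$}

Denote
\[
\delta=8(t^2-1)\frac d{dt}\,,\qquad
A=\begin{pmatrix}-t&-1\\-3&t\end{pmatrix}.
\]
Define $u^+_j=d_{k+j}$ and $u^-_j=d_{l-j}$, so that $w^\pm=(u^\pm_0,u^\pm_{-1})^T$.

\begin{lem}
\label{lem ode}
For either sign, with the superscript omitted, we have
\begin{align}
\label{z}
(\delta-A)\,w&=(u_1-3tu_0,\ 3u_{-2}-5tu_{-1})^T,\\
\label{ode}
(\delta-A)^2w&=(19-15t^2)\,w .
\end{align}
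\end{lem}

\begin{proof}
Let $G=F^e$ and $Q=1-2tX+X^2$. Since $e=-1/2$ in $\F_p$, we have
\[
\frac{G_t}{G}=\frac XQ\,,\qquad
\frac{G_X}{G}=-\frac{F_X}{2F}=\frac X{1-X^2}+\frac{t-X}Q\,.
\]
The identity $(1-X^2)(t-X)=(t+X)Q+2(t^2-1)X$ gives
\[
2(t^2-1)G_t=(1-X^2)G_X-(t+2X)G .
\]
Take the coefficient of $X^m$ in this equation and the coefficient of $X^{m+1}$ in
$2FG_X+F_XG=0$. With $\nu=m+1$ we obtain
\begin{gather*}
\delta d_m=4\nu\,(d_{m+1}-d_{m-1})-4t\,d_m,\\
(\nu+1)d_{m+2}-(2\nu+1)t\,d_{m+1}+(2\nu-1)t\,d_{m-1}-(\nu-1)d_{m-2}=0 .
\end{gather*}
Both relations are preserved if we replace $\nu$ by $-\nu$ and each $d_{m+i}$ by
$d_{m-i}$. We have $\nu=j+1/4$ in $\F_p$ for $m=k+j$, and $\nu=-(j+1/4)$ for $m=l-j$.
Hence both sequences $u^\pm$ satisfy
\begin{gather*}
\delta u_j=(4j+1)(u_{j+1}-u_{j-1})-4tu_j,\\
5u_2=6tu_1+2tu_{-1}-3u_{-2},\qquad 7u_{-3}=-u_1-2tu_0+10tu_{-2}.
\end{gather*}
Eliminating $u_2$ and $u_{-3}$, we get
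\begin{align*}
\delta u_0&=u_1-4tu_0-u_{-1},
&\delta u_1&=2tu_1-5u_0+2tu_{-1}-3u_{-2},\\
\delta u_{-1}&=-3u_0-4tu_{-1}+3u_{-2},
&\delta u_{-2}&=-u_1-2tu_0-7u_{-1}+6tu_{-2}.
\end{align*}
The two equations on the left give \eqref{z}. Let $z$ be the right-hand side of
\eqref{z}. Then
\[
\delta z=
\begin{pmatrix}
-tu_1+(19-12t^2)u_0+5tu_{-1}-3u_{-2}\\
-3u_1+9tu_0+(19-20t^2)u_{-1}+3tu_{-2}
\end{pmatrix}
=Az+(19-15t^2)\,w .\qedhere
\]
\end{proof}

\section{Polynomial solutions}
\label{sec sol}

\subsection{Products of hypergeometric functions}

For $s=\pm1$ consider the equations
\begin{align}
\label{eq h}
64(t^2-1)h''+(128+32s)\,t\,h'+(19+16s)\,h&=0,\\
\label{eq f}
64(t^2-1)f''+(128-32s)\,t\,f'+(11-16s)\,f&=0 .
\end{align}
For a polynomial $f$ put $v(f)=\bigl(f,\ (2s-1)tf-\delta f\bigr)^T$.

\begin{lem}
\label{lem prod}
If $h$ and $f$ satisfy \eqref{eq h} and \eqref{eq f}, then $w=h\,v(f)$ satisfies
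\eqref{ode}, and $(\delta-A)w=(\delta h+2sth)\,v(f)$.
\end{lem}

\begin{proof}
After multiplication by $t^2-1$, equations \eqref{eq h} and \eqref{eq f} become
\[
(\delta+2st)^2h=(19-15t^2)h,\qquad
\bigl(\delta-(2s+1)t\bigr)\bigl(\delta-(2s-1)t\bigr)f=3f .
\]
The second equation says that $(\delta-A)v(f)=2st\,v(f)$. Therefore $\delta-A$ acts on
multiples of $v(f)$ as the scalar operator $\delta+2st$. Now the first equation gives
\eqref{ode}.
\end{proof}

\begin{lem}
\label{lem uniq}
A nonzero polynomial solution over $\K$ of \eqref{ode}, \eqref{eq h}, or \eqref{eq f}
of degree less than $p$ has no multiple zero at a point $t_0\ne\pm1$.
\end{lem}

\begin{proof}
In each equation the coefficient of the second derivative is a scalar that does not
vanish at $t_0$. Suppose that the solution vanishes at $t_0$ to order $m\ge2$.
The coefficient of $(t-t_0)^{m-2}$ in the equation shows that $p$ divides $m(m-1)$.
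This is impossible for $m<p$.
\end{proof}

\subsection{Terminating series}

Put $r=\lfloor p/8\rfloor$. From now on let
\[
s=-1\quad\text{if }\ p\equiv1,3\pmod 8,\qquad\qquad s=1\quad\text{if }\ p\equiv5,7\pmod 8 .
\]
A polynomial $\sum c_jt^j$ satisfies \eqref{eq h}, respectively \eqref{eq f}, if and only if
\begin{equation}
\label{rec}
64(j+1)(j+2)\,c_{j+2}=P(j)\,c_j\qquad\text{for all } j\ge0,
\end{equation}
where $P=P_h$, respectively $P=P_f$, and
\[
\begin{array}{lll}
P_h=(8j+1)(8j+3),\quad&P_f=(8j+3)(8j+9),\quad&\text{if } s=-1,\\[2pt]
P_h=(8j+5)(8j+7),&P_f=(8j-1)(8j+5),&\text{if } s=1 .
\end{array}
\]
The following table lists the roots of $P_h$ and $P_f$ modulo $p$ in
$\{0,\dots,p-1\}$, together with $k$ and $l$.
\begin{equation}
\label{table}
\begin{array}{c|c|c|c|c}
p&\text{roots of }P_h&\text{roots of }P_f&k&l\\ \hline
8r+1&r,\ \ 3r&r-1,\ \ 3r&6r&2r-1\\
8r+3&r,\ \ 3r+1&r,\ \ 3r&2r&6r+1\\
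8r+5&r,\ \ 3r+1&r,\ \ 3r+2&6r+3&2r\\
8r+7&r,\ \ 3r+2&r+1,\ \ 3r+2&2r+1&6r+4
\end{array}
\end{equation}

Let $\alpha\in\{0,1\}$, and suppose that $P$ has a listed root of parity $\alpha$.
Start the recursion \eqref{rec} with $c_\alpha=1$ and stop at the smallest such root.
We obtain a polynomial solution $t^\alpha+\cdots$ of parity $\alpha$, whose degree is
that root. Denote it by $h_\alpha$ or $f_\alpha$. The subscripts are read modulo $2$.
By the table, the polynomials $h_r,f_0,f_1$ are defined for $p\equiv\pm1\pmod 8$, and
$h_0,h_1,f_r$ are defined for $p\equiv\pm3\pmod 8$. In all cases $\deg h_r=r$.

\subsection{Factorization of $w^\pm$}

\begin{thm}
\label{thm fact}
Up to order and nonzero constant factors, the vectors $w^+,w^-$ are
\[
\begin{array}{lll}
h_r\,v(f_0),\quad&h_r\,v(f_1),\qquad&\text{if }\ p\equiv\pm1\pmod 8,\\[2pt]
h_0\,v(f_r),&h_1\,v(f_r),&\text{if }\ p\equiv\pm3\pmod 8 .
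\end{array}
\]
\end{thm}

\begin{proof}
The vectors $w^\pm$ have degree at most $e$. The listed products have degree less
than $p$ by \eqref{table}. All of them satisfy \eqref{ode}. By Lemma \ref{lem uniq},
such a solution $w$ is determined by the vector
\[
J(w)=\bigl(w(0);\ ((\delta-A)w)(0)\bigr)\in\K^4 .
\]

We have $v(f_0)=(1,0)^T$ and $v(f_1)=(0,8)^T$ at $t=0$. By Lemma \ref{lem prod}, the
vector $J(h_\alpha v(f_\beta))$ has exactly one nonzero coordinate. It is the first,
second, third, or fourth for $(\alpha,\beta)=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$,
respectively.

By \eqref{z}, the vector $J(w^\pm)$ is the value of
$(u_0^\pm,\,u_{-1}^\pm;\,u_1^\pm,\,3u^\pm_{-2})$ at $t=0$. At this point
$F^e=(1-X^4)^e$. So $d_m(0)\ne0$ if and only if $4\mid m$ and $0\le m\le4e$.
The four indices $m$ occurring in $J(w^\pm)$ are consecutive and lie between $-1$ and
$p+1\le4e$. Hence $J(w^\pm)$ also has exactly one nonzero coordinate. The
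corresponding pair $(\alpha,\beta)$ is
\[
\begin{array}{ll}
(0,0),\ (0,1),\ (1,1),\ (1,0)\quad&\text{for $w^+$ and } k\equiv0,1,2,3\pmod 4,\\[2pt]
(0,0),\ (1,0),\ (1,1),\ (0,1)&\text{for $w^-$ and } l\equiv0,1,2,3\pmod 4 .
\end{array}
\]
Substituting $k$ and $l$ from \eqref{table}, we find these pairs modulo $2$:
\[
\begin{array}{c|cccc}
p&8r+1&8r+3&8r+5&8r+7\\ \hline
w^+&(r,r)&(r,r)&(r+1,r)&(r,r+1)\\
w^-&(r,r+1)&(r+1,r)&(r,r)&(r,r)
\end{array}
\]
They are the pairs in the statement.
\end{proof}

\subsection{Example}

For $p=17$ we have $r=2$, $l=3$, $h_0=1+6t^2$, and $f_1=t$. Direct expansion gives
\[
w^-=\Bigl(\frac{5t^3-2t}2\,,\ \frac{35t^4-24t^2+4}8\Bigr)^T
=-(1+6t^2)\,(t,\ 8+6t^2)^T=-h_0\,v(f_1).
\]

\section{Superspecial curves with an action of $Q_8$}
\label{sec count}

\subsection{Rank of the Cartier operator}

\begin{thm}
\label{thm rank}
Let $t\in\K$, $t\neq\pm1$.
\begin{enumerate}
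\item[(i)] Let $p\equiv\pm1\pmod 8$. Then $H_t$ is superspecial if $h_r(t)=0$ and
ordinary otherwise. Exactly $\lfloor p/8\rfloor$ values of $t$ give superspecial curves.
\item[(ii)] Let $p\equiv\pm3\pmod 8$. Then the Cartier operator of $H_t$ has rank $2$.
\end{enumerate}
\end{thm}

\begin{proof}
The vector $v(f)$ vanishes at a point $t\ne\pm1$ only if $f$ has a multiple zero there.

In case (i), apply Lemma \ref{lem uniq} to the linear combinations of $f_0$ and $f_1$.
It shows that $v(f_0)$ and $v(f_1)$ are linearly independent at every $t\neq\pm1$. By
Lemma \ref{lem CM} and Theorem \ref{thm fact}, the rank of the Cartier operator is $0$
if $h_r(t)=0$ and $4$ otherwise. The roots of $h_r$ other than $\pm1$ are simple by
Lemma \ref{lem uniq}. Suppose that $h_r$ vanishes at $1$ or $-1$ to order $m\ge1$.
The lowest term of \eqref{eq h} at that point gives $32m(4m+s)\equiv0\pmod p$. This is
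impossible, since $m\le r$ and $0<4m+s<p$. Thus $h_r$ has $r$ distinct roots, all
different from $\pm1$.

In case (ii), the vector $v(f_r)$ does not vanish at $t\neq\pm1$. The polynomials
$h_0,h_1$ have no common root $t\neq\pm1$, since otherwise a nontrivial linear
combination of them would have a multiple root. Hence the matrix $(w^+(t),w^-(t))$
has rank $1$.
\end{proof}

\subsection{Number of isomorphism classes}

The group $S_3$ of fractional linear transformations permuting $1,-1,\infty$ acts on
$\K\setminus\{\pm1\}$. All its orbits have six elements, except $\{0,\pm3\}$ and
$\{\pm\sqrt{-3}\}$. We use three facts from \cite[Section 3.1]{TOT}, where the
parameter is $a=-2t$.
\begin{enumerate}
\item[(a)] Every hyperelliptic curve of genus four over $\K$ whose automorphism group
contains $Q_8$ is isomorphic to some $H_t$.
\item[(b)] The curves $H_t$ and $H_{t'}$ are isomorphic if and only if $t$ and $t'$ lie
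in the same orbit.
\item[(c)] The automorphism group of $H_t$ is $Q_8$ if and only if the orbit of $t$ has
six elements.
\end{enumerate}

\begin{thm}
\label{thm count}
Let $p\ge7$. The number of isomorphism classes of superspecial hyperelliptic curves
of genus four over $\K$ with automorphism group $Q_8$ equals $\lfloor p/48\rfloor$ if
$p\equiv\pm1\pmod 8$, and equals $0$ if $p\equiv\pm3\pmod 8$.
\end{thm}

\begin{proof}
The second case follows from (a) and Theorem \ref{thm rank}(ii). In the first case the
$r$ roots of $h_r$ form a union of orbits. If $N$ of these orbits have six elements,
then $r-6N\in\{0,2,3,5\}$. Hence $N=\lfloor r/6\rfloor=\lfloor p/48\rfloor$.
\end{proof}

\section{Curves of genus four from elliptic curves}
\label{sec glue}

\subsection{Two curves of genus two}

The following lemma is a case of the classical bigonal construction, see \cite{Do}.

\begin{lem}
\label{lem bigonal}
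Let $C$ and $C'$ be curves of genus two over $\K$ with branch sets
$B,B'\subset\PP^1$. Suppose that a map $\phi:\PP^1\to\PP^1$ of degree two sends $B$
bijectively onto $B'$. Then there are a curve $Z$ of genus four and an isomorphism
$\Om(Z)\cong\Om(C)\oplus\Om(C')$ commuting with the Cartier operators.
\end{lem}

\begin{proof}
Let $L_1/L_0$ be the extension of rational function fields defined by $\phi$, and let
$\sigma$ be its nontrivial automorphism. Write $\K(C)=L_1(\sqrt q)$. The divisor of the
norm $q\,\sigma(q)\in L_0$ is $\phi_*\operatorname{div}q$. It has odd multiplicity
exactly at the points of $B'$. Hence $\K(C')=L_0(\sqrt{q\,\sigma(q)})$. This field has
genus two, so $q\,\sigma(q)$ is not a square in $L_1$.

Thus $L=L_1(y_1,y_2)$, where $y_1^2=q$ and $y_2^2=\sigma(q)$, is a biquadratic
extension of $L_1$, and
\[
\Om(L)=\Om(L_1(y_1))\oplus\Om(L_1(y_2))\oplus\Om(L_1(y_1y_2)).
\]
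Extend $\sigma$ to the involution of $L$ exchanging $y_1$ and $y_2$. Let $Z$ be the
curve with function field $L^\sigma$. Then $\Om(Z)=\Om(L)^\sigma$. The involution
exchanges the first two summands, so their invariants form a copy of $\Om(C)$. The
invariants in the third summand are $\Om(L_0(y_1y_2))=\Om(C')$. Finally, the Cartier
operator commutes with automorphisms and separable pullbacks.
\end{proof}

\subsection{Four elliptic curves}

A {\it triple} is a vector $T=(T_1,T_2,T_3)\in(\K^\times)^3$ with $T_1+T_2+T_3=0$.
Products and quotients of vectors are taken coordinatewise, and $\sim$ denotes
proportionality. Let $E(T)$ be the elliptic curve $y^2=(x-x_1)(x-x_2)(x-x_3)$, where
$(x_2-x_3,\,x_3-x_1,\,x_1-x_2)\sim T$. Its invariant is
\begin{equation}
\label{j}
j(E(T))=256\,\frac{(T_3^2-T_1T_2)^3}{(T_1T_2T_3)^2}\,.
\end{equation}

\begin{lem}
\label{lem g2}
Let $S\not\sim T$ be triples such that $E(S)$ and $E(T)$ are supersingular. Then
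\[
C(S,T):\quad y^2=\prod_{i=1}^3\,(x^2-S_i/T_i)
\]
is a superspecial curve of genus two.
\end{lem}

\begin{proof}
The numbers $x_i=S_i/T_i$ are distinct. Indeed, if two of them were equal to $c$, then
$S-cT$ would have two zero coordinates and hence would be zero. The vector $T$ is
orthogonal to $(1,1,1)$ and $(x_1,x_2,x_3)$. So $E(T)$ is the curve
$y^2=\prod(x-x_i)$. In the same way $E(S)$ is the curve $y^2=\prod(x-x_i^{-1})$.
The functions $x^2$ and $x^{-2}$ define double covers of these curves by $C(S,T)$.
The invariant differentials pull back to nonzero multiples of $x\,dx/y$ and $dx/y$.
Hence the Cartier operator annihilates both forms.
\end{proof}

\begin{thm}
\label{thm glue}
Let $R,S,T,U,V$ be triples such that
\begin{equation}
\label{rel}
S\,T\,U/V\ \sim\ R^2 .
\end{equation}
Assume that $R,S,T$ are pairwise nonproportional and that $U\not\sim V$. If $E(S)$,
$E(T)$, $E(U)$, $E(V)$ are supersingular, then there is a superspecial curve of genus
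four over $\K$.
\end{thm}

\begin{proof}
Rescale $R$ so that \eqref{rel} is an equality. The triples $S,T$ span the plane of
vectors with sum zero. So $R=\alpha S+\beta T$, and $\alpha\beta\ne0$. The map
$\phi(x)=\alpha x+\beta/x$ is odd and has degree two. If $x^2=S_i/T_i$, then
\[
\phi(x)^2=\frac{(\alpha S_i+\beta T_i)^2}{S_iT_i}=\frac{U_i}{V_i}\,.
\]
Hence $\phi$ sends the six branch points of $C(S,T)$ onto the six branch points of
$C(U,V)$. Apply Lemmas \ref{lem g2} and \ref{lem bigonal}.
\end{proof}

\section{Singular moduli}
\label{sec CM}

\subsection{Class invariants}

For a rational number $N>0$ let $g_N=2^{-1/4}\,\mathfrak f_1(\sqrt{-N})$, where
$\mathfrak f_1$ is the Weber function. We need the classical formulas
\begin{equation}
\label{weber}
j(\sqrt{-N})=64\,\frac{(4g_N^{24}+1)^3}{g_N^{24}}\,,\qquad g_{4/N}=g_N^{-1},
\end{equation}
and the following values, see \cite{We} and \cite[Chapter 34]{Be}:
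\begin{equation}
\label{values}
\begin{aligned}
g_4^{12}&=2\sqrt2,&\qquad g_{10}^{12}&=9+4\sqrt5,\\
g_6^{12}&=3+2\sqrt2,&g_{30}^{12}&=(9+4\sqrt5)(19+6\sqrt{10}),\\
g_{18}^{12}&=49+20\sqrt6,&g_{42}^{12}&=(15+4\sqrt{14})(55+12\sqrt{21}).
\end{aligned}
\end{equation}
For $N=10,\,30,\,42$ these values give, respectively,
\begin{equation}
\label{traces}
\tfrac12\,(g_N^{12}+g_N^{-12})\,=\,9,\qquad171+120\sqrt2,\qquad825+336\sqrt6 .
\end{equation}

Fix a place of $\overline\Q$ above $p$ with residue field $\K$. We denote an algebraic
number integral at this place and its residue by the same symbol. The numbers
\eqref{values} have nonzero residues. For $a\in\K\setminus\{0,\pm1\}$ put
\[
\ga(a)=\tfrac12\,(a-a^{-1}),\qquad T(a)=(a,\ -a^{-1},\ -2\ga(a)).
\]
Then $T(a)$ is a triple, and $T(a)\sim T(b)$ if and only if $a=\pm b$.

\begin{lem}
\label{lem ss}
Let $N$ be one of the six indices in \eqref{values}. If $\ga(a)^2=g_N^{\pm24}$ and
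$\leg{-N}=-1$, then $E(T(a))$ is supersingular.
\end{lem}

\begin{proof}
By \eqref{j}, the invariant of $E(T(a))$ is $64(4\ga(a)^2+1)^3/\ga(a)^2$. By
\eqref{weber}, this is the residue of $j(\sqrt{-N})$ or $j(\sqrt{-4/N})$. Both are
invariants of elliptic curves with complex multiplication by an order of
$\Q(\sqrt{-N})$. Since $p$ is inert in this field, the reduction is supersingular
by Deuring's theorem \cite{De}.
\end{proof}

\subsection{Pairs of triples with a given product}

\begin{lem}
\label{lem pair}
Let $Y\in\K^\times$ and $n=(Y+Y^{-1}-2)/4$. There exist $a,a'\in\K\setminus\{0,\pm1\}$
such that
\[
T(a)\,T(a')=(Y,\ Y^{-1},\ 4),\qquad \ga(a)\ga(a')=1,\qquad \ga(a)+\ga(a')=2n .
\]
\end{lem}

\begin{proof}
Let $a$ be a root of $a(a+1)=Y(a-1)$. Then $a\ne0,\pm1$. Put $a'=(a+1)/(a-1)$. We have
$aa'=Y$ and $\ga(a')=2a/(a^2-1)=1/\ga(a)$. Moreover,
\[
Y+Y^{-1}-2=\frac{(a^2+1)^2}{a(a^2-1)}=2\bigl(\ga(a)+\ga(a')\bigr).\qedhere
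\]
\end{proof}

\subsection{Three solutions of \eqref{rel}}

\begin{thm}
\label{thm three}
Let $p>7$, $p\neq41$, and let $(M,N)$ be one of the pairs $(4,10)$, $(6,30)$,
$(18,42)$. If $\leg{-M}=\leg{-N}=-1$, then there is a superspecial curve of genus four
in characteristic $p$.
\end{thm}

\begin{proof}
Consider the units $\eps=1+\sqrt2$, $\mu=2+\sqrt3$, $\eta=\sqrt2+\sqrt3$. Define
$Y,b,c,R$ by the upper half of the table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
(M,N)&(4,10)&(6,30)&(18,42)\\ \hline
Y&-\eps^4&\mu^2\eta^4&-\eps^4\mu^4\\
b&\eps^{-2}&\mu^{-1}\eta^{-1}&\eps^{-3}\mu^{-2}\\
c&\eps^2&\mu^{-1}\eta&\eps^3\mu^2\\
R&(1,1,-2)&(\mu\eta,\,-\mu^{-1}\eta^{-1},\,-2\eps^2)&(\eps^{-1},-\eps,2)\\ \hline
\ga(b)&-2\sqrt2&-\eps^2&-49-20\sqrt6\\
\ga(c)&2\sqrt2&-\eps^{-2}&49+20\sqrt6\\
c/b-b/c&24\sqrt2&4\sqrt6&28\sqrt2\,\eta^6\\
n&-9&171+120\sqrt2&-825-336\sqrt6
\end{array}
\]
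The lower half is obtained by expanding. For $n=(Y+Y^{-1}-2)/4$ one uses that
$(y+y^{-1})/2$ equals $3$, $10+6\sqrt2$, $21+8\sqrt6$ for $y=\eps^2$, $\mu\eta^2$,
$\eps^2\mu^2$, respectively. Each $R$ is a triple: the second is $T(\mu\eta)$ and the
third is $T(\eps^{-1})$.

Choose $a,a'$ by Lemma \ref{lem pair} and put
\[
S=T(a),\qquad T=T(a'),\qquad U=T(b),\qquad V=T(c).
\]
Then $STU/V=\bigl(Yb/c,\ c/(Yb),\ 4\ga(b)/\ga(c)\bigr)$. In the three cases this vector is
\[
-(1,\,1,\,4),\qquad(\mu^2\eta^2,\ \mu^{-2}\eta^{-2},\ 4\eps^4),\qquad-(\eps^{-2},\,\eps^2,\,4).
\]
So \eqref{rel} holds.

By \eqref{values}, the numbers $\ga(b)^2$ and $\ga(c)^2$ belong to $\{g_M^{\pm24}\}$. The
numbers $\ga(a)$ and $\ga(a')$ are the roots of $x^2-2nx+1$. By \eqref{traces}, their
squares are $g_N^{\pm24}$. Hence $E(S)$, $E(T)$, $E(U)$, $E(V)$ are supersingular by
Lemma \ref{lem ss}.

It remains to check the nonproportionality conditions in $\K$. The row $c/b-b/c$
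shows that $U\not\sim V$. For a triple $W$, the number $\tau(W)=-W_3^2/(4W_1W_2)$ is
invariant under scaling. We have $\tau(S)=\ga(a)^2$ and $\tau(T)=\ga(a)^{-2}$, while
$\tau(R)=-1,\ \eps^4,\ 1$ in the three cases. So $R,S,T$ are pairwise nonproportional
provided that $n\ne0,\pm1$, and in the second case also $n\neq\pm3$.

In the first case this holds because $p>7$. In the second case the norms from
$\Q(\sqrt2)$ of $n$, $n-1$, $n+1$, $n-3$, $n+3$ are
\[
21^2,\qquad10^2,\qquad28^2,\qquad-24^2,\qquad6^2\cdot41 .
\]
They are prime to $p$. In the third case the norms from $\Q(\sqrt6)$ of $n$, $n-1$,
$n+1$ are $57^2$, $70^2$, $40^2$. They are prime to $p$, because the assumption
$\leg{-18}=-1$ excludes $p=19$. Now Theorem \ref{thm glue} applies.
\end{proof}

\section{Existence of superspecial curves of genus four}
\label{sec exist}

\subsection{Explicit curves}

\begin{thm}
\label{thm exist}
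Let $p>7$ be a prime that does not satisfy all three conditions
\begin{equation}
\label{bad}
p\equiv13\pmod{24},\qquad p\equiv2,3\pmod 5,\qquad p\equiv3,5,6\pmod 7 .
\end{equation}
Equivalently, let $p>7$ satisfy \eqref{good}. Then there is a superspecial curve of
genus four in characteristic $p$.
\end{thm}

\begin{proof}
For $p\equiv2\pmod 3$ this is part of \cite[Theorem 1.1]{KHH}. For $p\equiv\pm1\pmod 8$
it follows from Theorem \ref{thm rank}, since $\lfloor p/8\rfloor\ge1$. In the remaining
cases $p\equiv13$ or $19\pmod{24}$. Then $p\neq41$ and $\leg2=\leg{-6}=-1$. We apply
Theorem \ref{thm three} as follows.

If $\leg5=1$, then $\leg{-30}=-1$, and we use the pair $(6,30)$.

If $\leg5=-1$ and $p\equiv19\pmod{24}$, then $\leg{-4}=\leg{-10}=-1$, and we use the
pair $(4,10)$.

If $\leg5=-1$ and $p\equiv13\pmod{24}$, then the third condition in \eqref{bad} fails.
So $p$ is a square modulo $7$ and $\leg7=1$. Then $\leg{-18}=\leg{-42}=-1$, and we use
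the pair $(18,42)$.
\end{proof}

\subsection{Shimura curves of Mumford type}

A Shimura curve of Mumford type \cite{Mu} is a projective Shimura curve of Hodge type
parametrizing abelian fourfolds. It is attached to a quaternion algebra over a totally
real cubic field. Over $\overline\Q$, its group $G\subset GSp_8$ is the image of
$GL_2\times GL_2\times GL_2$ in the tensor product representation. The Galois group
permutes the three factors as it permutes the embeddings of the cubic field. The
Hodge cocharacter $\chi$ is $x\mapsto\operatorname{diag}(x,1)$ on one factor and is
trivial on the other two. We use two results.
\begin{enumerate}
\item[(a)] For $m=7$ and $m=9$ there is a Shimura curve of Mumford type, with cubic
field $\Q(\cos 2\pi/m)$, on which all but finitely many points are Jacobians of smooth
curves. This is the main theorem of \cite{BHPS}.
\item[(b)] At an odd prime of hyperspecial level, a Shimura variety of Hodge type has a
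smooth integral canonical model \cite{Ki}. On its special fiber, the first de Rham
cohomology of the universal abelian scheme comes from a $G$-zip of type $\chi$, and the
resulting map to the stack of $G$-zips of type $\chi$ is smooth \cite{Zh}.
\end{enumerate}

\begin{thm}
\label{thm mumford}
Let $m=7$ or $9$. For all but finitely many primes $p\equiv\pm1\pmod m$ there is a
superspecial curve of genus four in characteristic $p$.
\end{thm}

\begin{proof}
Add a neat level structure to the curve in (a), and let $\mathcal S$ be a geometric
connected component. Let $\lambda>0$ be the degree of its Hodge bundle. Spread out
$\mathcal S$ and the abelian scheme. There is a constant $c_0$ such that, for all large
$p$, the reduction $\mathcal S_p$ is a smooth projective curve, its Hodge bundle has
degree $\lambda$, and all but at most $c_0$ of its points are Jacobians of smooth
curves. For large $p$ the level is hyperspecial and $\mathcal S_p$ is a component of
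the special fiber in (b).

If $p\equiv\pm1\pmod m$, then $p$ splits completely in the cubic field. So $G$ is split
over $\F_p$, and $\chi$ may be taken over $\F_p$; say it acts on the first factor. The
stack of $G$-zips has $G$ as a smooth cover. At a point $x_1\otimes x_2\otimes x_3\in G$,
the Hasse--Witt map is the diagonal block of this matrix on one weight space of $\chi$.
This block equals $\theta\cdot(x_2\otimes x_3)$, where $\theta$ is a diagonal entry of
$x_1$. The divisor $\theta=0$ is reduced. By the smoothness in (b), the Hasse--Witt map
on $\mathcal S_p$ is locally an invertible matrix times a function with simple zeros.

Hence every nonordinary point of $\mathcal S_p$ is superspecial, and the Hasse invariant
vanishes there to order $4$. The divisor of the Hasse invariant has degree
$(p-1)\lambda$. So there are $(p-1)\lambda/4$ superspecial points. For large $p$ this
number exceeds $c_0$.
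\end{proof}

\begin{cor}
\label{cor dens}
Apart from finitely many exceptions, a prime $p$ for which there is no superspecial
curve of genus four satisfies
\[
p\equiv5\ (\operatorname{mod}8),\quad p\equiv4,7\ (\operatorname{mod}9),\quad
p\equiv2,3\ (\operatorname{mod}5),\quad p\equiv3,5\ (\operatorname{mod}7).
\]
In particular, such curves exist for a set of primes of density $71/72$.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm exist} and \ref{thm mumford}. By Dirichlet's theorem, the
listed primes have density $\frac14\cdot\frac13\cdot\frac12\cdot\frac13=\frac1{72}$.
\end{proof}

\begin{rem}
By \cite{KHH, Oh}, a superspecial curve of genus four exists for each prime below $10^6$
that satisfies \eqref{bad}. Thus the excluded classes mark the limits of our
constructions; we know no obstruction in these characteristics.
\end{rem}

\begin{thebibliography}{BHPS}

\bibitem[AH]{AH} J.\,Achter, E.\,Howe, {\it Hasse--Witt and Cartier--Manin matrices:
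a warning and a request}, Contemp. Math. {\bf 722} (2019), 1--18.

\bibitem[Be]{Be} B.\,Berndt, {\it Ramanujan's Notebooks, Part V}, Springer, 1998.

\bibitem[BHPS]{BHPS} T.\,Bouchet, J.\,Hanselman, A.\,Pieper, S.\,Schiavone,
{\it Mumford-type Shimura curves contained in the Torelli locus}, arXiv:2510.00093.

\bibitem[De]{De} M.\,Deuring, {\it Die Typen der Multiplikatorenringe elliptischer
Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. {\bf 14} (1941), 197--272.

\bibitem[Do]{Do} R.\,Donagi, {\it The fibers of the Prym map}, Contemp. Math.
{\bf 136} (1992), 55--125.

\bibitem[Ek]{Ek} T.\,Ekedahl, {\it On supersingular curves and abelian varieties},
Math. Scand. {\bf 60} (1987), 151--178.

\bibitem[FGP]{FGP} P.\,Frediani, A.\,Ghigi, M.\,Penegini, {\it Shimura varieties in the
Torelli locus via Galois coverings}, Int. Math. Res. Not. (2015), no.~20, 10595--10623.

\bibitem[IKO]{IKO} T.\,Ibukiyama, T.\,Katsura, F.\,Oort, {\it Supersingular curves of
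genus two and class numbers}, Compositio Math. {\bf 57} (1986), 127--152.

\bibitem[Ig]{Ig} J.\,Igusa, {\it Class number of a definite quaternion with prime
discriminant}, Proc. Nat. Acad. Sci. USA {\bf 44} (1958), 312--314.

\bibitem[Ki]{Ki} M.\,Kisin, {\it Integral models for Shimura varieties of abelian type},
J. Amer. Math. Soc. {\bf 23} (2010), 967--1012.

\bibitem[KH]{KH} M.\,Kudo, S.\,Harashita, {\it Superspecial curves of genus $4$ in small
characteristic}, Finite Fields Appl. {\bf 45} (2017), 131--169.

\bibitem[KHH]{KHH} M.\,Kudo, S.\,Harashita, E.\,Howe, {\it Algorithms to enumerate
superspecial Howe curves of genus $4$}, Proceedings of ANTS XIV (2020), arXiv:2006.11499.

\bibitem[Ma]{Ma} Yu.\,I.\,Manin, {\it The Hasse--Witt matrix of an algebraic curve},
Izv. Akad. Nauk SSSR Ser. Mat. {\bf 25} (1961), 153--172.

\bibitem[Mu]{Mu} D.\,Mumford, {\it A note of Shimura's paper ``Discontinuous groups and
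abelian varieties''}, Math. Ann. {\bf 181} (1969), 345--351.

\bibitem[Ny]{Ny} N.\,Nygaard, {\it Slopes of powers of Frobenius on crystalline
cohomology}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 14} (1981), 369--401.

\bibitem[Oh]{Oh} R.\,Ohashi, {\it Generalized Howe curves of genus $4$, $5$, and $6$ with
completely decomposable Jacobians}, arXiv:2604.18074.

\bibitem[OK]{OK} R.\,Ohashi, M.\,Kudo, {\it Computing superspecial hyperelliptic curves of
genus $4$ with automorphism group properly containing the Klein $4$-group},
arXiv:2312.16858.

\bibitem[Oo]{Oo} F.\,Oort, {\it Hyperelliptic supersingular curves}, in: Arithmetic
Algebraic Geometry (Texel, 1989), Progr. Math. {\bf 89}, Birkh\"auser, 1991, 247--284.

\bibitem[SV]{SV} V.\,Schechtman, A.\,Varchenko, {\it Solutions of KZ differential
equations modulo $p$}, Ramanujan J. {\bf 48} (2019), 655--683.

\bibitem[SlV]{SlV} A.\,Slinkin, A.\,Varchenko, {\it Hypergeometric integrals modulo $p$
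and Hasse--Witt matrices}, arXiv preprint, 2020.

\bibitem[TOT]{TOT} T.\,Taniguchi, R.\,Ohashi, T.\,Takagi, {\it Enumeration algorithm for
genus-$4$ superspecial hyperelliptic curves with automorphism group $Q_8$},
arXiv:2505.00241.

\bibitem[We]{We} H.\,Weber, {\it Lehrbuch der Algebra, Band III}, 2nd ed., Vieweg, 1908.

\bibitem[Zh]{Zh} C.\,Zhang, {\it Ekedahl--Oort strata for good reductions of Shimura
varieties of Hodge type}, Canad. J. Math. {\bf 70} (2018), 451--480.

\end{thebibliography}

\end{document}
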